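\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Triple point numbers of 2-twist-spun alternating knots]{The triple point numbers of 2-twist-spun alternating knots and the lengths of the Mochizuki 3-cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the triple point number of the 2-twist spin of an alternating knot agrees with the crossing number of the knot up to a universal multiplicative constant.
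We also show that the length of the Mochizuki 3-cocycle of the $p$-dihedral quandle has order $\log p$.
Hence lengths of quandle cocycles can underestimate triple point numbers exponentially.
Our lower bound of the triple point number comes instead from rho invariants of Seifert solids.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Quandle homology has been the main source of information on the triple point number of a 2-knot.
Here, a 2-knot $F$ is a 2-sphere smoothly embedded in $\R^{4}$, and its triple point number $t(F)$ is the least number of triple points in a generic projection of $F$ to $\R^{3}$.
The basic examples are the $n$-twist spins $\tau^{n} K$ of classical knots $K$.
If $c(K)$ denotes the crossing number, then $t(\tau^{n} K) \leq 2 n \, c(K)$ \cite{Sat2002}.
One would like to know how much of this complexity can be removed in dimension four.
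For $n = 1$ all of it can, since $\tau^{1} K$ is trivial \cite{Zee1965}.
This paper is concerned with the next case $n = 2$.

Yajima \cite{Yaj1964} proved that the 2-knots with $t(F) = 0$ are the ribbon ones, and Kamada \cite{Kam1993} proved that $t(F)$ takes arbitrarily large values.
The first non-zero value, $t(\tau^{2} 3_{1}) = 4$, was found by Satoh and Shima \cite{SS2004} with the Mochizuki 3-cocycle $\zeta_{3}$.
Their method was developed in \cite{Hat2004, SS2005, Sat2016} into the inequality $l(\theta) \leq t(F)$, where $\theta$ is a quandle 3-cocycle which detects $F$ and $l(\theta)$ is its length.
Satoh \cite{Sat2016} obtained $l(\zeta_{5}) = 8$, and with it $t(\tau^{2} 4_{1}) = t(\tau^{2} 5_{1}) = 8$.
Recently, Inoue \cite{Ino2025} obtained $l(\zeta_{7}) = 8$ and $t(\tau^{2} 5_{2}) = 8$.
These results rest on enumerations of short cycles, one prime at a time.
To our knowledge, the order of growth of $t(\tau^{2} K)$ was not known even for the $(2, p)$-torus knots, nor was that of $l(\zeta_{p})$.

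Our main result is a coarse analogue, in dimension four, of the minimality of reduced alternating diagrams.

\begin{theorem}
\label{thm:alternating}
There is a constant $C > 0$ such that every alternating knot $K$ satisfies
\[
 \frac{c(K)}{C} \leq t(\tau^{2} K) \leq 4 \, c(K).
\]
\end{theorem}

The lengths of the Mochizuki 3-cocycles grow much more slowly.

\begin{theorem}
\label{thm:length}
There is a constant $C > 0$ such that, for every odd prime $p$, the Mochizuki 3-cocycle $\zeta_{p}$ of the $p$-dihedral quandle satisfies
\[
 \frac{\log p}{\log 216} \leq l(\zeta_{p}) \leq C \log p.
\]
\end{theorem}

Theorem \ref{thm:alternating} therefore needs a lower bound of another kind.
We derive it from the following theorem, in which $\rho$ is the Atiyah--Patodi--Singer invariant.

\begin{theorem}
\label{thm:fibered}
There is a constant $C > 0$ with the following property.
If $F$ is a fibered 2-knot with closed fiber $M$, and $\xi$ is a flat unitary bundle of rank $d$ over $M$, then
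\[
 |\rho(M, \xi)| \leq C d \; t(F)
 \qquad \text{and} \qquad
 \log |\Tors H_{1}(M)| \leq C \, t(F).
\]
\end{theorem}

We record two consequences.
The second one says that no choice of a quandle or a cocycle can close the gap between Theorems \ref{thm:alternating} and \ref{thm:length}.

\begin{corollary}
\label{cor:finite}
For each $m$, only finitely many alternating knots $K$ satisfy $t(\tau^{2} K) \leq m$.
\end{corollary}

\begin{corollary}
\label{cor:gap}
There is a constant $C > 0$ with the following property.
Let $p$ be an odd prime and $F$ the 2-twist-spun $(2, p)$-torus knot.
Then $t(F) \geq p / C$.
On the other hand, every 3-cocycle $\theta$ of any quandle which detects $F$ satisfies $l(\theta) \leq C \log p$.
\end{corollary}

We do not compute the constants, so these theorems give orders of growth and no new exact value of $t$.

Several earlier ideas enter the proofs.
Yanagawa \cite{Yan1969} showed that a ribbon 2-knot bounds a punctured connected sum of copies of $S^{1} \times S^{2}$, and Ruberman \cite{Rub1983} applied Casson--Gordon invariants of Seifert solids to 2-knots.
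Carter and Saito \cite{CS1997} constructed Seifert solids from diagrams.
Linear bounds of rho invariants go back to Cheeger and Gromov \cite{CG1985}, and Cha \cite{Cha2016} used them to estimate the triangulation complexity of the lens spaces $L(n, 1)$.
The difficulty in our setting is that a diagram with few triple points may have arbitrarily many double curves.
The main new step, Proposition \ref{prop:solid}, gives a Seifert solid whose essential part is controlled by the triple points alone.

Section \ref{sec:preliminaries} recalls lengths of cocycles and rho invariants, and Section \ref{sec:tools} collects three estimates for 3-manifolds.
Section \ref{sec:fibered} proves Theorem \ref{thm:fibered} from Proposition \ref{prop:solid}.
The lower bounds in Theorems \ref{thm:alternating} and \ref{thm:length} are obtained in Sections \ref{sec:alternating} and \ref{sec:length}, respectively.
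The proof of Proposition \ref{prop:solid} is independent of the other arguments and is postponed to Section \ref{sec:solid}.
Section \ref{sec:upper} supplies the upper bounds and completes the proofs of the theorems and corollaries.

\section{Preliminaries}
\label{sec:preliminaries}

We begin with conventions, and then recall the two kinds of invariants to be compared.
Standard references for diagrams and quandles are \cite{CS1998, Kam2017}.
Knots and manifolds are oriented, and manifolds may be disconnected.
A triangulation is any way of gluing tetrahedra along their faces, unless it is said to be simplicial.
The constants implied by $O(\,\cdot\,)$ are universal.

A \emph{Seifert solid} of a 2-knot $F$ is a compact connected 3-manifold in $S^{4}$ with boundary $F$.
The 2-knot is \emph{fibered} if its exterior fibers over $S^{1}$ with Seifert solids as fibers.
A fiber capped off with a 3-ball is then called the \emph{closed fiber}.
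By Zeeman's theorem \cite{Zee1965}, $\tau^{2} K$ is fibered, and its closed fiber is the double branched cover $\Sigma(K)$ of $K$.
The group $H_{1}(\Sigma(K))$ has odd order $\det K$.

Let $X$ be a quandle with operation $(a, b) \mapsto a^{b}$, and $S$ a set with a right action of its associated group.
The chain group $C_{m}^{Q}(X)_{S}$ is freely generated by the tuples $(s; a_{1}, \dots, a_{m}) \in S \times X^{m}$ with $a_{i} \neq a_{i+1}$ for all $i$.
The boundary of such a tuple is
\[
 \sum_{i = 1}^{m} (-1)^{i} \bigl( (s; a_{1}, \dots, a_{i-1}, a_{i+1}, \dots, a_{m}) - (s^{a_{i}}; a_{1}^{a_{i}}, \dots, a_{i-1}^{a_{i}}, a_{i+1}, \dots, a_{m}) \bigr),
\]
where tuples with two equal consecutive entries of $X$ are read as zero.
When $S$ is a point we drop $s$ and speak of chains of $X$.
In this case
\begin{equation}
 \partial (a, b, c) = (a, c) - (a^{b}, c) - (a, b) + (a^{c}, b^{c}).
 \label{eq:boundary}
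\end{equation}
The \emph{length} of a chain is the sum of the absolute values of its coefficients.
A 3-cocycle $\theta$ of $X$ is evaluated on $C_{3}^{Q}(X)_{S}$ by forgetting $s$.
Let $l(\theta, S)$ be the least length of a cycle on which $\theta$ is non-zero, or $0$ if no such cycle exists.
The \emph{length} of $\theta$ is $l(\theta) = \sup_{S} l(\theta, S)$.

An $X$-coloring of a 2-knot $F$ is a homomorphism from its knot quandle to $X$.
The signed sum of the colors of the triple points in a diagram is a 3-cycle of $X$.
We say that $\theta$ \emph{detects} $F$ if it is non-zero on this cycle for some coloring.

\begin{theorem}[{\cite[Theorem 2.2]{Sat2016}}]
\label{thm:satoh}
If a 3-cocycle $\theta$ detects $F$, then $l(\theta) \leq t(F)$.
\end{theorem}

The \emph{dihedral quandle} $R_{p}$ is $\Z / p \Z$ with $a^{b} = 2 b - a$.
For an odd prime $p$, its \emph{Mochizuki 3-cocycle} \cite{Moc2003, AS2005} is
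\[
 \zeta_{p}(a, b, c) = (a - b) \, \frac{b^{p} + (2 c - b)^{p} - 2 c^{p}}{p} \ \in \Z / p \Z,
\]
computed with any integer representatives of $a$, $b$ and $c$.

Now let $Y$ be a closed 3-manifold and $\xi$ a flat unitary bundle of rank $d$ over $Y$.
Choose a Riemannian metric.
Let $A_{\xi}$ and $A$ be the odd signature operators with coefficients in $\xi$ and in the trivial bundle of rank $d$.
The \emph{rho invariant} is the difference of their eta invariants:
\begin{equation}
 \rho(Y, \xi) = \frac{1}{\sqrt{\pi}} \int_{0}^{\infty} s^{-1/2} \bigl( \Tr A_{\xi} e^{- s A_{\xi}^{2}} - \Tr A e^{- s A^{2}} \bigr) \, ds.
 \label{eq:rho}
\end{equation}
It is independent of the metric, additive under disjoint union, odd under reversal of orientation, and zero if $\xi$ is trivial.
If $\xi$ is defined over a compact 4-manifold $W$, then
\begin{equation}
 \rho(\partial W, \xi) = d \sign(W) - \sign_{\xi}(W),
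 \label{eq:APS}
\end{equation}
where $\sign_{\xi}$ is the signature of the intersection form on $H_{2}(W; \xi)$.
These facts are proved in \cite{APS1975}.

A character $\chi : H_{1}(Y) \to \Q / \Z$ defines a flat line bundle, and we write $\rho(Y, \chi)$ for its invariant.
Let $\beta : \R \to \R$ be the 1-periodic function with
\[
 \beta(x) = 2 x (1 - x) \qquad (0 \leq x \leq 1).
\]
It is even and 2-Lipschitz.
Suppose that $Z$ is the circle bundle over $S^{2}$ with Euler number $n \neq 0$, and that $\chi$ has the value $x$ on a fiber.
With a suitable sign convention for $n$, we have $\rho(Z, \chi) = n \beta(x) - \sign(n)$ if $x \neq 0$ (see \cite[Proposition 2.12]{APS1975} or \cite[Lemma 3.1]{CG1978}).
Thus, for every $\chi$,
\begin{equation}
 |\rho(Z, \chi) - n \beta(x)| \leq 1.
 \label{eq:lens}
\end{equation}

\section{Tools}
\label{sec:tools}

This section contains the estimates for 3-manifolds used later.
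The first one is a weak form of Wall's non-additivity theorem \cite{Wal1969}.

\begin{lemma}
\label{lem:three}
Let $N_{1}$, $N_{2}$ and $N_{3}$ be compact 3-manifolds with the same oriented boundary $S$.
Suppose that they carry flat unitary bundles of rank $d$ which are identified over $S$.
Then the closed manifolds $Y_{ij} = N_{i} \cup_{S} (- N_{j})$, with the glued bundles, satisfy
\[
 |\rho(Y_{12}) + \rho(Y_{23}) + \rho(Y_{31})| \leq 2 d \, b_{1}(S).
\]
\end{lemma}

\begin{proof}
Take the product of $S$ and a hexagon, and attach the manifolds $N_{i} \times [0, 1]$ along three alternate sides.
The result $W$ has boundary $Y_{12} \sqcup Y_{23} \sqcup Y_{31}$, and the bundles extend over it.
Since $W \simeq Y_{12} \cup_{S} N_{3}$, there is an exact sequence
\[
 H_{2}(Y_{12}) \oplus H_{2}(N_{3}) \to H_{2}(W) \to H_{1}(S)
\]
with twisted or untwisted coefficients.
The image of the first map comes from $\partial W$, so it lies in the radical of the intersection form.
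Hence $|\sign(W)| \leq b_{1}(S)$ and $|\sign_{\xi}(W)| \leq \dim H_{1}(S; \xi) \leq d \, b_{1}(S)$.
Now apply (\ref{eq:APS}).
\end{proof}

The next lemma is a version of the Cheeger--Gromov inequality.
We include a proof because we need uniformity in both $Y$ and $\xi$.

\begin{lemma}[cf.\ \cite{CG1985, Ram1993, Cha2016}]
\label{lem:linear}
If a closed 3-manifold $Y$ has a triangulation with $k$ tetrahedra, then $|\rho(Y, \xi)| = O(d k)$ for every flat unitary bundle $\xi$ of rank $d$.
\end{lemma}

\begin{proof}
We first reduce to triangulations of bounded valence.
Let $N$ be the complement of small open balls around the vertices.
It is the union of the handles dual to the tetrahedra, triangles and edges.
The handle dual to an edge of valence $m$ is the product of a $2 m$-gon and an interval, and these valences add up to $6 k$.
Cut each such polygon into triangles along a zigzag, and then subdivide all cells barycentrically.
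This gives $N$, and hence its double, a simplicial triangulation with $O(k)$ tetrahedra in which every vertex lies in $O(1)$ tetrahedra.
Give the double the bundle $\xi$ on one half and the trivial bundle on the other.
Apply Lemma \ref{lem:three} to $N$ with $\xi$, to the removed balls, and to $N$ with the trivial bundle.
Since $\partial N$ consists of spheres, the double has the same rho invariant as $Y$, up to sign.

We may thus assume that the triangulation of $Y$ is simplicial and of bounded valence.
Label the vertices with $O(1)$ labels so that vertices at distance at most six have different labels.
Only finitely many labeled neighborhoods of radius three occur, and they have no symmetries.
A triangulated 3-manifold is smoothed by a local procedure, along the triangles, along the edges and then at the vertices \cite[Section 3.10]{Thu1997}.
We make the choices at each simplex depend only on its labeled star.
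We choose metrics on the stars of vertices, and a partition of unity, in the same local way.
The resulting metric on $Y$ has finitely many local models.
So its volume is $O(k)$, its injectivity radius has a universal lower bound $\varepsilon > 0$, and its curvature and all derivatives of the curvature have universal bounds.

Over a ball of radius $\varepsilon$, the bundle $\xi$ is trivial and $A_{\xi}$ coincides with $A$.
Finite propagation speed and local elliptic estimates \cite{CGT1982} therefore give two bounds on the diagonal of $Y \times Y$, independent of $\xi$.
For $0 < s \leq 1$, the pointwise traces of the kernels of $A_{\xi} e^{- s A_{\xi}^{2}}$ and $A e^{- s A^{2}}$ differ by $O(d)$.
Also, the pointwise traces of the kernels of $e^{- A_{\xi}^{2}}$ and $e^{- A^{2}}$ are $O(d)$.
By the first bound, the part of (\ref{eq:rho}) over $(0, 1]$ is $O(d k)$.
For each real $\lambda$ we have
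\[
 \frac{1}{\sqrt{\pi}} \int_{1}^{\infty} s^{-1/2} |\lambda| e^{- s \lambda^{2}} \, ds \leq e^{- \lambda^{2}}.
\]
So the remaining part is at most $\Tr e^{- A_{\xi}^{2}} + \Tr e^{- A^{2}}$ in absolute value, which is $O(d k)$ by the second bound.
\end{proof}

We shall meet manifolds of which only a part has a small triangulation.

\begin{lemma}
\label{lem:relative}
Let $M$ be a closed connected 3-manifold, $\Pi = \pi_{1}(M)$, and $\phi : Y \to B \Pi$ a map from a closed 3-manifold to the classifying space.
Suppose that $Y$ is the union of compact 3-manifolds $N$ and $U$ along their boundaries, that $N$ has a triangulation with $k$ tetrahedra, and that $\phi$ is null-homotopic on every loop in $U$.
Then the following hold.
\begin{itemize}
\item[(i)]
$|\rho(Y, \phi^{\ast} \xi)| = O(d k)$ for every flat unitary bundle $\xi$ of rank $d$ over $B \Pi$.
\item[(ii)]
If $\phi_{\ast} [Y]$ is the image of $[M]$ in $H_{3}(B \Pi)$, then $|\Tors H_{1}(M)| \leq 3^{4 k}$.
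\end{itemize}
\end{lemma}

\begin{proof}
(i)
Choose a flat trivialization of $\phi^{\ast} \xi$ over $U$.
Apply Lemma \ref{lem:three} to $N$ with $\phi^{\ast} \xi$, to $- U$, and to $N$ with the trivial bundle.
One of the three closed manifolds is $Y$, and another carries the trivial bundle.
The third is the double of $N$, whose invariant is $O(d k)$ by Lemma \ref{lem:linear}.
Since $b_{1}(\partial N) = O(k)$, the claim follows.

(ii)
Let $Y^{\prime}$ be obtained from $Y$ by collapsing each component of $U$ to a point.
As $B \Pi$ is aspherical, $\phi$ factors through $Y^{\prime}$ up to homotopy.
Let $z \in H^{2}(B \Pi; \Z)$ be non-zero.
Its pull-back to $M$ is non-zero, because $M \to B \Pi$ is 2-connected.
By Poincar\'{e} duality, some $\chi \in H^{1}(B \Pi; \Q / \Z) = H^{1}(M; \Q / \Z)$ satisfies $\langle \chi \cup z, [M] \rangle \neq 0$.
This number equals $\langle \phi^{\ast} (\chi \cup z), [Y] \rangle$, so the pull-back of $z$ to $Y^{\prime}$ is non-zero.
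Thus $\Tors H^{2}(B \Pi; \Z)$ injects into $\Tors H^{2}(Y^{\prime}; \Z)$, and so $|\Tors H_{1}(M)| \leq |\Tors H_{1}(Y^{\prime})|$.

The complex $Y^{\prime}$ has at most $4 k$ cells of dimension two, each with at most three edges in its boundary.
Hence every minor of the boundary matrix $C_{2}(Y^{\prime}) \to C_{1}(Y^{\prime})$ is at most $3^{4 k}$ in absolute value.
The order of $\Tors H_{1}(Y^{\prime})$ divides the non-zero minors of maximal size.
\end{proof}

\section{A lower bound of the triple point number of a fibered 2-knot}
\label{sec:fibered}

Here we prove Theorem \ref{thm:fibered}.
For a 2-knot $F$, let $\Omega$ be the closed 4-manifold obtained by attaching $B^{3} \times S^{1}$ to the exterior of $F$ along $F \times S^{1}$.
After an isotopy, a Seifert solid $V$ meets $F \times S^{1}$ in $F \times \{ 1 \}$.
Adding $B^{3} \times \{ 1 \}$, we obtain a closed 3-manifold $\widehat{V} \subset \Omega$.
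We call a subset of $\widehat{V}$ \emph{null} if every loop in it is null-homotopic in $\Omega$.

\begin{proposition}
\label{prop:solid}
Every 2-knot $F$ has a Seifert solid $V$ such that $\widehat{V}$ contains disjoint compact 3-dimensional submanifolds $N$ and $N^{\prime}$ with the following properties.
\begin{itemize}
\item[(i)]
$N$ has a triangulation with $O(t(F))$ tetrahedra.
\item[(ii)]
$\partial N^{\prime}$ is a union of 2-spheres.
\item[(iii)]
$N^{\prime}$ is null, and so is the closure $U$ of $\widehat{V} \setminus (N \cup N^{\prime})$.
\end{itemize}
\end{proposition}

The proof occupies Section \ref{sec:solid}.

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
Let $\Pi = \pi_{1}(M)$, and regard $\xi$ as a bundle over $B \Pi$.
The manifold $\Omega$ fibers over $S^{1}$ with fiber $M$, so its infinite cyclic cover is $M \times \R$.
Take $V$ as in Proposition \ref{prop:solid}.
The connected hypersurface $\widehat{V}$ is dual to a generator of $H^{1}(\Omega; \Z)$.
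It therefore lifts to a hypersurface of $M \times \R$ which separates the two ends.
We obtain a map $\phi : \widehat{V} \to M \times \R \to B \Pi$.
Since $\Pi$ injects into $\pi_{1}(\Omega)$, this map kills all loops in null subsets.

For large $s$, the lift of $\widehat{V}$ and $M \times \{ s \}$ cobound a compact manifold $W \subset M \times \R$.
The twisted and untwisted intersection forms of $W$ vanish.
Indeed, they can be computed in $M \times \R$, where any cycle can be translated off any other.
Hence (\ref{eq:APS}) gives $\rho(\widehat{V}, \phi^{\ast} \xi) = \rho(M, \xi)$, and $\phi_{\ast} [\widehat{V}]$ is the image of $[M]$.

Cut $\widehat{V}$ along the spheres $\partial N^{\prime}$ and cap off all new boundary spheres with balls.
Call the result $Y$.
The trace of this surgery is obtained from $\widehat{V} \times [0, 1]$ by attaching 3-handles.
So $\phi$ extends over it, and its intersection forms vanish.
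Thus $Y$ has the same rho invariant and the same class in $H_{3}(B \Pi)$ as $M$.

The closure of $Y \setminus N$ is the disjoint union of $U$ and $N^{\prime}$, with balls attached along boundary spheres.
All its loops are killed by $\phi$.
Both inequalities now follow from Lemma \ref{lem:relative}.
\end{proof}

\section{A lower bound of the triple point number of a 2-twist-spun alternating knot}
\label{sec:alternating}

This section establishes the harder half of Theorem \ref{thm:alternating}, in the following form.

\begin{theorem}
\label{thm:lower_alternating}
If a knot $K$ has a reduced alternating diagram with $c \geq 1$ crossings, then $c = O(t(\tau^{2} K))$.
\end{theorem}

The two inequalities of Theorem \ref{thm:fibered} play different roles.
The order of $H_{1}(\Sigma(K))$ bounds the number of twist regions, and the rho invariants bound the total size of these regions.

Let $\mathcal{G}$ be a Tait graph of the diagram and $\mathcal{E}$ its set of edges.
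It is a connected plane graph with $c$ edges, no loops and no bridges, and it has exactly $\det K$ spanning trees.
Say that two edges are \emph{in series} if they share a vertex of degree two, and \emph{in parallel} if they bound a face of degree two.
No edge occurs in both kinds of pairs.
Otherwise a pair of parallel edges would form a block of $\mathcal{G}$, and $\det K$ would be even.

These pairs generate an equivalence relation on $\mathcal{E}$.
We call its classes \emph{series regions} or \emph{parallel regions} accordingly, and count a class with one edge as a parallel region.
The other Tait graph is dual to $\mathcal{G}$, and duality exchanges the two kinds of pairs.
We may therefore assume that
\begin{equation}
 \text{at least $c / 2$ edges lie in parallel regions.}
 \label{eq:half}
\end{equation}
In particular, $\mathcal{G}$ is not a cycle.
Call a vertex \emph{essential} if its degree is at least three.
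A series region is a path between essential vertices, possibly equal, through vertices of degree two.
The edges of a parallel region all join the same two distinct essential vertices.
Orient the edges so that each region runs in one direction.

Let $r$ be the number of regions and $a_{i}$ the number of edges in the $i$-th region.
Put $\varepsilon_{e} = 1$ if $e$ lies in a parallel region, and $\varepsilon_{e} = -1$ otherwise.
For a real function $f$ on the vertices, let $df \in \R^{\mathcal{E}}$ be its increment along the oriented edges.
Let $P$ be the orthogonal projection of $\R^{\mathcal{E}}$ onto the space of all $df$.
The kernel of $P$ is the space of flows, that is, of vectors with zero net inflow at every vertex.

A bound of the following type is due to Stoimenow \cite{Sto2007}.
We give a short proof which needs no hypothesis about flypes.
Its first inequality is a special case of an entropy bound in \cite{AOV2021}.

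\begin{lemma}
\label{lem:regions}
We have $r \leq 12 \log \det K$.
\end{lemma}

\begin{proof}
Let $R_{e}$ be the diagonal entry of $P$ at $e$.
By Kirchhoff's theorem, $R_{e}$ is the proportion of spanning trees containing $e$, and the principal minor of $P$ on a spanning tree $T$ is $1 / \det K$.
Hadamard's inequality gives $1 / \det K \leq \prod_{e \in T} R_{e}$.
Taking logarithms and averaging over $T$, we obtain
\[
 \log \det K \geq \sum_{e} R_{e} \log (1 / R_{e}) \geq \sum_{e} R_{e} (1 - R_{e}).
\]
Let $\mathcal{A} = \{ e \mid R_{e} \geq 1/2 \}$, and put $s = \sum_{e \in \mathcal{A}} (1 - R_{e})$ and $s^{\prime} = \sum_{e \notin \mathcal{A}} R_{e}$.
Then $s + s^{\prime} \leq 2 \log \det K$.

Let $n$ be the number of vertices, and $n_{3}$ the number of essential ones.
For a vertex $v$, let $d_{v} \geq 2$ be its degree and $b_{v}$ the number of edges of $\mathcal{A}$ at $v$.
The number
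\[
 (b_{v} - 2) + \frac{3 (d_{v} - b_{v})}{d_{v}}
\]
is non-negative, and it is at least one if $d_{v} \geq 3$.
One checks this separately for $b_{v} = 0$, $1$, $2$ and $b_{v} \geq 3$.
If $v$ is an end of $e$, then $R_{e} \geq 1 / d_{v}$, as one sees by projecting the unit vector of $e$ onto the increment of the indicator function of $v$.
Summing over the vertices, we find $n_{3} \leq 2 (|\mathcal{A}| - n) + 6 s^{\prime}$.
Since $\sum_{e} R_{e} = n - 1$, we have $|\mathcal{A}| - n = s - s^{\prime} - 1$.
Hence $n_{3} \leq 2 s + 4 s^{\prime}$.

In the dual graph, $R_{e}$ is replaced by $1 - R_{e}$.
The same argument with $\mathcal{E} \setminus \mathcal{A}$ in place of $\mathcal{A}$ shows that the number $n_{3}^{\ast}$ of faces of degree at least three is at most $2 s^{\prime} + 4 s$.
Thus $n_{3} + n_{3}^{\ast} \leq 12 \log \det K$.

If $\mathcal{G}$ is a single parallel region, then $r = 1 \leq n_{3}$.
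Otherwise, the $i$-th region accounts for exactly $a_{i} - 1$ vertices or faces of degree two, and Euler's formula gives $r = n_{3} + n_{3}^{\ast} - 2$.
\end{proof}

We next compute the rho invariants of $\Sigma(K)$ with an error which does not depend on the sizes of the regions.
Exact surgery formulae in terms of link signatures are given in \cite{CG1978, Tof2022}.
The tools of Section \ref{sec:tools} suffice for our purpose.

\begin{lemma}
\label{lem:character}
Let $y \in \Z^{\mathcal{E}}$ and $x = P y$.
Then there is a character $\chi$ of $H_{1}(\Sigma(K))$ such that
\[
 \Bigl| \sum_{e} \varepsilon_{e} \beta(x_{e}) \Bigr| \leq |\rho(\Sigma(K), \chi)| + O(r).
\]
\end{lemma}

\begin{proof}
Let $\mathcal{H}$ be the plane graph whose vertices are the essential vertices and which has one edge for each region.
Fix a vertex $v_{0}$ of $\mathcal{H}$.
Around the other vertices $v$, draw disjoint disks in the plane which reach almost to the midpoints of the edges of $\mathcal{H}$.
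Let $A_{v}$ be their boundaries.
At the midpoint of the $i$-th edge, let $B_{i}$ be a small circle perpendicular to the plane which surrounds the nearby strands of the $A_{v}$.
Up to orientation, $\Sigma(K)$ is obtained by surgery on this link, with the coefficients
\[
 0 \ \text{on $A_{v}$}, \qquad
 a_{i} \ \text{on $B_{i}$ in the series case}, \qquad
 1 / a_{i} \ \text{on $B_{i}$ in the parallel case}.
\]
To see this, start from the analogous link for $\mathcal{G}$ itself, with the coefficient $1$ on the circle of each edge.
This is the usual description given by the Montesinos trick (see \cite[Section 3]{OS2005}), and all the signs agree because the diagram is alternating.
Then $a$ parallel circles with coefficient $1$ amount to one with coefficient $1 / a$.
At a vertex of degree two, a handle slide and a cancellation remove $A_{v}$ and merge the two adjacent circles, adding their coefficients.

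Let $v_{i}^{-}$ and $v_{i}^{+}$ be the initial and terminal vertices of the $i$-th region.
Let $m_{v}$ be the meridian of $A_{v}$, put $m_{v_{0}} = 0$, and let $\mu_{i}$ and $\lambda_{i}$ be the meridian and the longitude of $B_{i}$.
We orient the link so that $\lambda_{i} = m_{v_{i}^{+}} - m_{v_{i}^{-}}$ in homology.
Put
\[
 (u_{i}, w_{i}) =
 \begin{cases}
  (\mu_{i}, \lambda_{i}) & \text{in the series case}, \\
  (\lambda_{i}, \mu_{i}) & \text{in the parallel case}.
 \end{cases}
\]
In both cases the surgery slope is $a_{i} u_{i} + w_{i}$.
So $H_{1}(\Sigma(K))$ is generated by the $m_{v}$ and $\mu_{i}$, subject to
\begin{equation}
 a_{i} u_{i} + w_{i} = 0, \qquad \sum_{i} \lk(B_{i}, A_{v}) \, \mu_{i} = 0 \quad (v \neq v_{0}).
 \label{eq:relations}
\end{equation}

Write $x = df$ with $f(v_{0}) = 0$.
The values of $f$ are rational.
Since $x - y$ is a flow, the net inflow of $x$ at every vertex is an integer.
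Hence $x_{e}$ is constant modulo $\Z$ on each series region, and it is constant on each parallel region because $x = df$.
Let $x_{i} \in \Q / \Z$ be its value on the $i$-th region.
Define $\chi(m_{v}) = f(v)$, and define $\chi(\mu_{i}) = - x_{i}$ in the series case and $\chi(\mu_{i}) = - a_{i} x_{i}$ in the parallel case.
Then $\chi(\lambda_{i})$ is $a_{i} x_{i}$ or $x_{i}$, respectively, so the first relation in (\ref{eq:relations}) holds.
The second one holds because the net inflows are integers.
Thus $\chi$ is a character, and $\chi(u_{i}) = \pm x_{i}$.

Let $M_{0}$ be $\Sigma(K)$ with the interiors of the surgery solid tori of the $B_{i}$ removed.
Our link has at most $2 r$ components and a diagram with at most $4 r$ crossings.
No component crosses itself, and each $B_{i}$ takes part in at most four crossings.
Therefore $M_{0}$ has a triangulation with $O(r)$ tetrahedra in which each boundary torus has a fixed triangulation with $u_{i}$ and $w_{i}$ as edges.

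Let $q$ be the order of $\chi$, and $Q$ the sphere with $q$ holes.
Take $q$ copies of $M_{0}$.
For each $i$, glue one copy of $Q \times S^{1}$ to the $q$ copies of the $i$-th boundary torus.
We match $u_{i}$ with the $S^{1}$ factor, and the copies of $w_{i}$ with the coherently oriented components of $\partial Q$.
The resulting closed manifold $Y$ has a triangulation with $O(q r)$ tetrahedra.
The character extends over $Q \times S^{1}$ because $q \chi(w_{i}) = 0$.
Lemma \ref{lem:linear} gives $|\rho(Y, \chi)| = O(q r)$.

If we fill the $i$-th copy of $Q \times S^{1}$ along the slopes $a_{i} u_{i} + w_{i}$, we obtain a circle bundle $Z_{i}$ over $S^{2}$ with fiber $u_{i}$ and Euler number $\pm q a_{i}$.
The sign is determined by the orientation which the ordered basis $(u_{i}, w_{i})$ gives to the torus.
So it takes one value on all series regions and the opposite value on all parallel regions.
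By (\ref{eq:lens}),
\[
 \sum_{i} \rho(Z_{i}, \chi) = \pm \, q \sum_{e} \varepsilon_{e} \beta(x_{e}) + O(r).
\]

Finally, apply Lemma \ref{lem:three} to the copies of $M_{0}$, the $q r$ solid tori, and the copies of $Q \times S^{1}$, suitably oriented.
Their common boundary consists of $q r$ tori, so
\[
 \Bigl| q \, \rho(\Sigma(K), \chi) - \rho(Y, \chi) - \sum_{i} \rho(Z_{i}, \chi) \Bigr| \leq 4 q r.
\]
Dividing by $q$ proves the lemma.
\end{proof}

The two kinds of regions contribute with opposite signs.
We now choose $y$ so that they do not cancel each other.

\begin{lemma}
\label{lem:choice}
There is $y \in \Z^{\mathcal{E}}$ such that $x = P y$ satisfies
\[
 \sum_{e} \varepsilon_{e} \beta(x_{e}) \geq \frac{c}{16} - 5 r.
\]
\end{lemma}

\begin{proof}
Choose a function $g$ from the essential vertices to $\{ 0, 1/2 \}$ such that $dg \neq 0$ on at least half of the edges in parallel regions.
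It exists because a random choice achieves one half on average.
At the interior vertices of a series region, let $g$ take its value at the initial vertex of that region.
Then $dg$ is non-zero on at most one edge of each series region.
Since $\beta(0) = 0$ and $\beta(\pm 1/2) = 1/2$, the assumption (\ref{eq:half}) gives
\[
 \sum_{e} \varepsilon_{e} \beta((dg)_{e}) \geq \frac{c}{8} - \frac{r}{2}.
\]

If $dg = \pm 1/2$ on a parallel region with $a$ edges, put $y = \pm 1$ on $\lfloor a / 2 \rfloor$ of these edges.
Put $y = 0$ on all other edges of $\mathcal{G}$.
Let $z = y - dg$, and let $z^{\prime}$ be obtained from $z$ by averaging it over each parallel region.
The vector $z - z^{\prime}$ is a flow, so $x - dg = P z = P z^{\prime}$.
The sum of $z$ over a parallel region is at most $1/2$ in absolute value.
On a series region, $z$ has at most one non-zero entry, equal to $\pm 1/2$.
Therefore $\| z^{\prime} \|^{2} \leq r / 4$, and the Cauchy--Schwarz inequality gives
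\[
 \sum_{e} |\beta(x_{e}) - \beta((dg)_{e})| \leq 2 \sqrt{c} \; \| P z^{\prime} \| \leq \sqrt{c r} \leq \frac{c}{16} + 4 r.
\]
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower_alternating}]
By Lemmas \ref{lem:regions}--\ref{lem:choice}, some character $\chi$ satisfies
\[
 \frac{c}{16} \leq |\rho(\Sigma(K), \chi)| + O(\log \det K).
\]
The closed fiber of $\tau^{2} K$ is $\Sigma(K)$.
So both terms on the right are $O(t(\tau^{2} K))$ by Theorem \ref{thm:fibered}.
\end{proof}

\section{A lower bound of the length of the Mochizuki 3-cocycle}
\label{sec:length}

In place of an enumeration of short cycles, we show that every short cycle of $R_{p}$ lifts to the integers.

\begin{theorem}
\label{thm:lower_length}
If $\gamma$ is a 3-cycle of $R_{p}$ of length $l$ and $\zeta_{p}(\gamma) \neq 0$, then $p \leq 216^{l}$.
\end{theorem}

\begin{proof}
Write $\gamma = \sum_{i = 1}^{l} \varepsilon_{i} (a_{i}, b_{i}, c_{i})$ with $\varepsilon_{i} = \pm 1$, and expand $\partial \gamma$ into $4 l$ signed pairs by (\ref{eq:boundary}).
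Since $\gamma$ is a cycle, the pairs with distinct entries can be matched so that matched pairs are equal and have opposite signs.
Fix such a matching, and regard the $3 l$ entries $a_{i}$, $b_{i}$, $c_{i}$ as unknowns.
For each unmatched pair, write the equation stating that its two entries agree.
For any two matched pairs, write the equations stating that their corresponding entries agree.

Each entry of a pair is one of $a_{i}$, $b_{i}$, $c_{i}$, $2 b_{i} - a_{i}$, $2 c_{i} - a_{i}$ and $2 c_{i} - b_{i}$.
We thus have a homogeneous linear system over $\Z$ in which the absolute values of the coefficients of each equation add up to at most six.
All its minors are at most $6^{3 l} = 216^{l}$ in absolute value.

Suppose that $p > 216^{l}$.
Then $p$ divides no non-zero elementary divisor of the system, so every solution modulo $p$ lifts to an integer solution.
Hence $\gamma$ lifts to a 3-cycle $\widetilde{\gamma}$ of the quandle $\Z$ with the operation $a^{b} = 2 b - a$.
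The integer-valued function $\psi(a, b) = (b - a) b^{p}$ vanishes when $a = b$, and (\ref{eq:boundary}) gives
\[
 \psi(\partial (a, b, c)) = (a - b) \bigl( b^{p} + (2 c - b)^{p} - 2 c^{p} \bigr).
\]
Therefore $\zeta_{p}(\gamma)$ is the residue of $\psi(\partial \widetilde{\gamma}) / p = 0$, contrary to the hypothesis.
\end{proof}

\section{Proof of Proposition \ref{prop:solid}}
\label{sec:solid}

We construct a Seifert solid from vertical walls above $F$, and then cut away the parts created by double curves without triple points.
We use the following standard fact, obtained by extending a circle-valued map and taking a regular level set.
Let $F^{\prime}$ be a properly embedded oriented surface in $B^{4}$, possibly empty.
Let $S^{\prime} \subset \partial B^{4}$ be a compact oriented surface with $\partial S^{\prime} = \partial F^{\prime}$.
Then $F^{\prime} \cup S^{\prime}$ bounds a compact oriented 3-manifold in $B^{4}$ which meets $\partial B^{4}$ exactly in $S^{\prime}$.

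\subsection{Models for the diagram}

Write $S^{4} = B_{-} \cup (S^{3} \times [-1, 1]) \cup B_{+}$, where $B_{\pm}$ are 4-balls.
Let $\pr : S^{3} \times [-1, 1] \to S^{3}$ be the projection.
We place $F$ in $S^{3} \times (-1, 1)$ so that $\pr |_{F}$ is generic and has $t = t(F)$ triple points.

The singular set $\Gamma$ of $\pr(F)$ consists of circles and of a graph.
The vertices of the graph are the triple points, of degree six, and the branch points, of degree one.
Let $\Gamma_{0}$ be the union of the components which contain a triple point.
It has at most $7 t$ vertices.
Every other component of $\Gamma$ is a circle or an arc joining two branch points.

Choose a regular neighborhood $\nu$ of $\Gamma$, and let $\nu_{0}$ be the part around $\Gamma_{0}$.
Cutting $\nu$ along a transverse disk at the midpoint of each edge, we obtain one ball for each vertex and one solid torus for each circle.
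The normal orientations of the upper and lower sheets identify each transverse disk with a fixed disk $D^{2}$ containing one crossing.
In particular, the diagram in each solid torus is the product of this crossing and $S^{1}$.
The diagram in each ball is one of four models, namely a triple point or a branch point of either sign.

Fix a tangle $T \subset D^{2} \times (-1, 1)$ lying over the crossing.
Over each of the four models, fix a surface which restricts to $T$ over the transverse disks.
A 2-knot is determined by its diagram.
So we may assume that $F$ agrees with these fixed surfaces over the balls, and with $T \times S^{1}$ over the solid tori.

\subsection{Construction of the Seifert solid}

Let $F^{\circ}$ be the part of $F$ over the complement of the interior of $\nu$.
The projection embeds $F^{\circ}$ in $S^{3}$.
Hence the vertical segments from the points of $F^{\circ}$ up to $S^{3} \times \{ 1 \}$ form an embedded \emph{wall} $F^{\circ} \times I$, where $I = [0, 1]$.

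In $D^{2} \times [-1, 1]$, take the four vertical segments rising from the ends of $T$.
Join their top ends in $D^{2} \times \{ 1 \}$ by the two arcs of the oriented smoothing of the crossing.
These segments and arcs form a closed curve together with $T$.
As in Seifert's algorithm, it bounds a disk $\Delta$ made of two vertical rectangles and a half-twisted band.
We place $\Delta$ over every transverse disk, and $\Delta \times S^{1}$ over every solid torus.

Let $B$ be a model ball.
The wall and the copies of $\Delta$ form an oriented surface in $\partial B \times [-1, 1]$.
Its boundary consists of $F \cap \pr^{-1}(\partial B)$ and some disjoint circles in $\partial B \times \{ 1 \}$.
Cap off these circles with disjoint properly embedded disks in $B \times \{ 1 \}$.
By the fact above, the resulting surface and $F \cap \pr^{-1}(B)$ together bound a 3-manifold in $B \times [-1, 1]$.
We choose it once for each of the four models and call it a \emph{block}.

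The wall, the blocks and the copies of $\Delta \times S^{1}$ form a compact oriented 3-manifold $V_{1}$.
Its boundary consists of $F$ and a closed surface $S \subset S^{3} \times \{ 1 \}$.
By the same fact, $S$ bounds a 3-manifold $U_{0} \subset B_{+}$.
Put $V = V_{1} \cup U_{0}$.
If $V$ is disconnected, we discard its closed components at the end.
This does not affect the properties (i)--(iii).

\subsection{Cutting along disks}

Let $H = V_{1} \cup B^{3}$, where $B^{3}$ is the ball which caps off $F$.
Thus $\widehat{V} = H \cup_{S} U_{0}$.
Let $\mathcal{C}$ be the set of circles in $\partial F^{\circ}$ which do not lie over $\nu_{0}$.
Because $F$ is a sphere, the circles $\gamma \in \mathcal{C}$ bound disjoint disks in $B^{3}$.
The union of such a disk and the annulus $\gamma \times I$ in the wall is a disk $D_{\gamma}$, properly embedded in $H$.

Let $U$ be the union of $U_{0}$ and thin product neighborhoods of all the $D_{\gamma}$.
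The manifold $U_{0}$ is null, since it lies in the ball $B_{+}$ disjoint from $F$.
As $U$ is obtained from $U_{0}$ by attaching 2-handles, $U$ is null too.

The closure of $\widehat{V} \setminus U$ is the result of cutting $H$ along the disks $D_{\gamma}$.
The circles of $\mathcal{C}$ cut $F$ into planar surfaces $Q$, and the disks cut $B^{3}$ into balls $B_{Q}$ with $B_{Q} \cap F = Q$.
Let $N$ be the union of the pieces which contain blocks over $\nu_{0}$, and $N^{\prime}$ the union of the other pieces.
The latter are of three kinds.

\begin{itemize}
\item[(a)]
A component $Q$ of $F^{\circ}$ which does not meet $\pr^{-1}(\nu_{0})$ gives $(Q \times I) \cup B_{Q}$.
This is a ball.
\item[(b)]
A circle of $\Gamma$ gives the solid torus $\Delta \times S^{1}$ with two balls $B_{Q}$ attached along the two annuli $T \times S^{1}$.
These balls are 2-handles attached along longitudes, so the piece is $S^{2} \times I$.
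\item[(c)]
An arc of $\Gamma$ joining two branch points, with neighborhood $\nu^{\prime}$, gives two blocks glued along $\Delta$ and one ball $B_{Q}$.
Here $Q = F \cap \pr^{-1}(\nu^{\prime})$ consists of two disks glued along two arcs, so it is an annulus and $B_{Q}$ is a 2-handle.
\end{itemize}

Pieces of the kinds (a) and (b) are simply connected and have spherical boundary components.
Consider a piece of the kind (c).
The diagram on the boundary of a ball around a branch point is a curve with one crossing.
Its oriented smoothing has two circles, each containing one of the two top arcs of $\Delta$.
So the part of $S$ over $\nu^{\prime}$ consists of two disks.
Together with the two adjacent disks $D_{\gamma}$, they form the boundary of the piece, which is therefore a pair of spheres.

Over a ball around a branch point, $F$ is an unknotted disk.
By van Kampen's theorem, the fundamental group of $\pr^{-1}(\nu^{\prime}) \setminus F$ is generated by one meridian.
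A loop in the interior of $V$ has linking number zero with $F$.
Hence every loop in the two blocks is null-homotopic in $\Omega$, and the piece is null.
This proves (ii) and (iii).

\subsection{The size of $N$}

Let $F_{0}^{\circ}$ be the union of the components of $F^{\circ}$ which meet $\pr^{-1}(\nu_{0})$.
Then $N$ consists of at most $7 t$ blocks, the wall $F_{0}^{\circ} \times I$, and some of the balls $B_{Q}$.
For each $\gamma \in \mathcal{C}$ in $\partial F_{0}^{\circ}$, a copy of $D_{\gamma}$ lies in $\partial N$.
Attach $D^{2} \times I$ along it, matching $D^{2} \times \{ 0 \}$ with the disk in $\partial B_{Q}$ and $\partial D^{2} \times I$ with $\gamma \times I$.
Attaching a ball along a disk does not change the homeomorphism type of $N$.

Let $\overline{F}$ be $F_{0}^{\circ}$ with these circles capped off.
We have now expressed $N$ as the union of the blocks, the product $\overline{F} \times I$, and the balls $B_{Q}$.
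The boundary spheres of these balls are made up of $\overline{F} \times \{ 0 \}$ and $F \cap \pr^{-1}(\nu_{0})$.

Fix triangulations of the four blocks once and for all.
We require that they agree on the copies of $\Delta$, and that they subdivide product cell structures on the parts which meet the wall.
The blocks of $N$ then have $O(t)$ tetrahedra in total, and they divide $\partial \overline{F}$ into $O(t)$ edges.
Every component of $\overline{F}$ is planar and has non-empty boundary.
So this division extends to a triangulation of $\overline{F}$ with $O(t)$ triangles, and then to a compatible triangulation of $\overline{F} \times I$ with $O(t)$ tetrahedra.
Finally, triangulate each $B_{Q}$ as the cone over its boundary.
This adds $O(t)$ tetrahedra and proves (i).
\qed

\section{Upper bounds of the triple point numbers and the lengths}
\label{sec:upper}

It remains to give the upper bounds and to assemble the results.
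We quote three known facts.
The first comes from the standard motion picture of a twist spin, in which each full twist passes an arc once over and once under the knot diagram.

\begin{theorem}[Satoh \cite{Sat2002}; see also \cite{AS2005}]
\label{thm:diagram}
If a knot $K$ has a diagram with $c$ crossings, then $t(\tau^{2} K) \leq 4 c$.
\end{theorem}

The second is a consequence of Iwakiri's calculation of the cocycle invariants of twist-spun 2-bridge knots.
It also follows from the formula of \cite{AS2005} for twist spins, combined with the relation between $\zeta_{p}$ and the Dijkgraaf--Witten invariant of $\Sigma(K)$ \cite{HN2012, Kab2012}.

\begin{theorem}[Iwakiri \cite{Iwa2005}]
\label{thm:iwakiri}
Let $p$ be an odd prime and $K$ a 2-bridge knot.
If $\det K$ is divisible by $p$ but not by $p^{2}$, then $\zeta_{p}$ detects $\tau^{2} K$.
\end{theorem}

The third holds because, by Selberg's eigenvalue theorem, the corresponding Cayley graphs form a family of expanders.

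\begin{theorem}[{see \cite[Chapter 4]{Lub1994}}]
\label{thm:selberg}
For $m \geq 2$, every element of $\mathrm{SL}_{2}(\Z / m \Z)$ is a product of $O(\log m)$ matrices of the form
$\left( \begin{smallmatrix} 1 & \pm 1 \\ 0 & 1 \end{smallmatrix} \right)$ or
$\left( \begin{smallmatrix} 1 & 0 \\ \pm 1 & 1 \end{smallmatrix} \right)$.
\end{theorem}

\begin{lemma}
\label{lem:short}
For each odd prime $p$, there is a 2-bridge knot $K_{p}$ such that $t(\tau^{2} K_{p}) = O(\log p)$ and $\zeta_{p}$ detects $\tau^{2} K_{p}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:selberg}, some word of length $O(\log p)$ in the above matrices is congruent to
$\left( \begin{smallmatrix} 1 & 0 \\ p & 1 \end{smallmatrix} \right)$
modulo $2 p^{2}$.
Let $\alpha$ be the lower left entry of its product in $\mathrm{SL}_{2}(\Z)$.
Read the word as a braid on the first three of four strands, with
$\sigma_{1} = \left( \begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix} \right)$ and
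$\sigma_{2} = \left( \begin{smallmatrix} 1 & 0 \\ -1 & 1 \end{smallmatrix} \right)$.
Its plat closure $K_{p}$ is a 2-bridge link with $O(\log p)$ crossings and determinant $|\alpha|$.
Since $\alpha \equiv p \pmod{2 p^{2}}$, the determinant is odd, and it is divisible by $p$ but not by $p^{2}$.
So $K_{p}$ is a knot, and Theorems \ref{thm:diagram} and \ref{thm:iwakiri} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternating}]
The upper bound is Theorem \ref{thm:diagram}.
A non-trivial alternating knot $K$ has a reduced alternating diagram, with at least $c(K)$ crossings.
So the lower bound follows from Theorem \ref{thm:lower_alternating}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Lemma \ref{lem:short} and Theorem \ref{thm:satoh} give
\[
 l(\zeta_{p}) \leq t(\tau^{2} K_{p}) = O(\log p).
\]
The lemma also shows that $\zeta_{p}$ is non-zero on some 3-cycle of $R_{p}$.
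Taking $S$ to be a point in the definition of the length, we obtain $l(\zeta_{p}) \geq \log p / \log 216$ from Theorem \ref{thm:lower_length}.
\end{proof}

Corollary \ref{cor:finite} follows from Theorem \ref{thm:alternating}, since only finitely many knots have a given crossing number.

\begin{proof}[Proof of Corollary \ref{cor:gap}]
The standard diagram of the $(2, p)$-torus knot is reduced and alternating, so $p = O(t(F))$ by Theorem \ref{thm:lower_alternating}.

The knot quandle of $F$ is $R_{p}$ \cite[Theorem 4.2]{Ino2019}, and $H_{3}^{Q}(R_{p}) \cong \Z / p \Z$ \cite{NP2009}.
Suppose that a 3-cocycle $\theta$ of a quandle $X$ detects $F$ through a coloring $h : R_{p} \to X$.
Then $\theta \circ h_{\ast}$ is non-zero on $H_{3}^{Q}(R_{p})$, and hence injective.
By Lemma \ref{lem:short}, some $R_{p}$-coloring of $\tau^{2} K_{p}$ gives a non-zero class in $H_{3}^{Q}(R_{p})$.
Composing this coloring with $h$, we see that $\theta$ detects $\tau^{2} K_{p}$.
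Theorem \ref{thm:satoh} now gives $l(\theta) \leq t(\tau^{2} K_{p}) = O(\log p)$.
\end{proof}

\begin{remark}
Let $q \geq 3$ be an odd Fibonacci number.
The 2-bridge knot with determinant $q$ and continued fraction $[1, 1, \dots, 1]$ has $O(\log q)$ crossings.
Its 2-twist spin and that of the $(2, q)$-torus knot both have the knot quandle $R_{q}$ \cite[Theorem 4.2]{Ino2019}.
By Theorem \ref{thm:alternating}, their triple point numbers are $O(\log q)$ and of order $q$, respectively.
Thus 2-knots with isomorphic knot quandles can have exponentially different triple point numbers.
\end{remark}

\end{document}
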